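# Torus averaging and the smoothing obstruction for Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wuebben's obstruction to smoothing Calabi–Yau threefolds with nodes and del Pezzo cone points, and of the nonsmoothability of his hypersurface $X^\circ$. Averaging the holomorphic 3-form over a two-dimensional torus turns its period over the link of a toric divisor into an integral in one variable. Both theorems follow from this formula. The argument applies to every smoothing of every isolated toric Gorenstein threefold singularity.

## 1. Introduction

A *Calabi–Yau threefold* is a connected compact Gorenstein complex threefold $X$ with $\omega_X\cong\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$. A *deformation* is a flat proper family $\mathcal X\to\mathbb D$ over a disc with central fibre $X$. It is a *smoothing* if $X_s$ is smooth for $s\ne0$. For an isolated singular point $p$, with link $L_p$ and Milnor fibre $M_p$, put
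$$R_p=\ker\big(H_2(L_p;\mathbb Q)\to H_2(M_p;\mathbb Q)\big).$$
At the anticanonical cone over a del Pezzo surface $S$, the circle bundle $\pi:L_p\to S$ identifies $H_2(L_p;\mathbb Q)$ with $K_S^\perp$. We write $\ell,e_1,e_2,\dots$ for the usual basis of $H_2(S)$.

We reprove the two main theorems of [W1].

**Theorem A** ([W1, Theorem 6.1]). *Let $X$ be a Calabi–Yau threefold whose singularities are nodes and anticanonical cones over del Pezzo surfaces of degrees 6 and 7. Let $\widehat X\to X$ be a resolution that is small over the nodes and blows up the cone vertices. Given a smoothing of $X$, there is a class*
$$\kappa\in\ker\Big(\bigoplus_pR_p\to H_2(\widehat X;\mathbb Q)\Big)$$
*that is nonzero at every node, every degree-7 point, and every degree-6 point smoothed through the one-dimensional component of its miniversal base. In the last two cases $R_p$ is, respectively, the $(-2)$-line $\mathbb Q(e_1-e_2)$ and the $A_1$ summand $\mathbb Q(\ell-e_1-e_2-e_3)$.*

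**Theorem B** ([W1, Theorem 6.5, Corollary 6.7]). *The Batyrev hypersurface $X^\circ$ defined in §5 has no smoothing. No fibre of a small representative of its miniversal deformation is smooth, and no formal arc in its miniversal base smooths all its singular points.*

**Previous work.** For nodes, Theorem A is the necessity half of Friedman's criterion [F]. Proofs by periods appear in [RT] and [C].

The only proof I know of the mixed statement is that of [W1]. It identifies the Milnor fibres with complements of surfaces in del Pezzo threefolds and puts these pairs in normal form. It then glues a 3-cycle from three pieces in each of two threefolds, computes Betti numbers, and estimates periods by scaling. Nodes need a separate argument, and identifying $R_p$ needs a comparison of marked boundaries on a real oriented blowup. Theorem B is deduced from a $36\times26$ intersection matrix on a crepant resolution.

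The sequel [W2] takes necessity in these cases from [W1]. It treats the other degree-6 component and two further cones, using boundary periods in degree 5, and proves a converse.

**What is new.** We replace the steps of [W1] listed above by one exact period formula, Lemma 1, which is the same for all the germs. The only non-textbook input is Altmann's description of the local deformations, which [W1] also uses. No result of [W1] or [W2] is used. The existence statement comes out in a stronger form.

**Theorem A′.** *Let $X$ be a Calabi–Yau threefold with isolated toric singularities. For every smoothing of $X$ there is a class $\kappa\in\bigoplus_pR_p$ that maps to zero in $H_2(X_{\rm reg};\mathbb Q)$ and is nonzero at every singular point.*

The torus action and invariant 3-form below are those Gross [G, §3] used to construct special Lagrangian fibrations. The divisor used for Theorem B corresponds to a matrix column singled out in [W1, §5.3].

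## 2. The local model

An isolated toric Gorenstein threefold singularity is the vertex of the toric variety $Y$ of the cone over $Q\times\{1\}$, where $Q\subset\mathbb R^2$ is a lattice polygon with primitive edges. The unit square gives the node. The fan polygons of the del Pezzo surfaces of degrees 7 and 6, a pentagon and a hexagon, give their anticanonical cones.

Number the vertices $v_1,\dots,v_n$ counterclockwise, with indices modulo $n$. Edge $j$ has vector $d_j=v_{j+1}-v_j$. Let $D_j\subset Y$ be the toric divisor of $v_j$, and let $C_j=D_j\cap D_{j+1}$.

Let $Q=Q_0+\dots+Q_m$ be a Minkowski decomposition into lattice polygons and segments. Since $d_j$ is primitive, edge $j$ comes from exactly one summand, which we call $Q_{i(j)}$.

Let $Z$ be the toric variety of the cone in $\mathbb R^2\times\mathbb R^{m+1}$ generated by the sets $Q_i\times\{f_i\}$, where $f_0,\dots,f_m$ is the standard basis. Write $x,y,z_0,\dots,z_m$ for the coordinate characters. The $z_i$ are regular on $Z$. Put
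$$w=z_0,\qquad t_i=w-z_i,\qquad\text{so that } t_0=0 .$$

**Altmann's theorem** ([A, (2.5), §§6–8]). *The map $t=(t_1,\dots,t_m):Z\to\mathbb C^m$ is flat. Its central fibre is $Y$, embedded by the lattice map $(v,k)\mapsto(v,k,\dots,k)$. The families obtained from the maximal decompositions of $Q$ are the restrictions of the miniversal deformation of $(Y,0)$ to the components of its reduced base.*

(Formal and analytic versality agree for isolated singularities; see [GLS, §II.1].) A disc is reduced and irreducible. Hence every deformation of $(Y,0)$ over a disc is the pullback of one of these families along an arc $s\mapsto t(s)$. Fix such an arc and call the fibres $Y_s$.

The torus $T=(S^1)^2$ rotating $x$ and $y$ fixes every $z_i$, so it acts on each $Y_s$. The sheaf $\omega_Z$ is generated by $d\log x\wedge d\log y\wedge dz_0\wedge\dots\wedge dz_m$. Hence
$$\theta=d\log x\wedge d\log y\wedge dw$$
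is a $T$-invariant generator of the relative dualizing sheaf (cf. [G, Proposition 3.2]).

Embed $Z$ in $\mathbb C^N$ by nonconstant monomials that include the $z_i$. Then $T$ acts unitarily. For $|s|\ll\varepsilon\ll1$, let $M_s$ be the part of $Y_s$ in the closed $\varepsilon$-ball, and put $L_s=\partial M_s$ and $L=L_0$.

The $L_s$ form a smooth fibre bundle over the disc. Radial parallel transport for a $T$-invariant metric gives equivariant diffeomorphisms $\varphi_s:L\to L_s$, continuous in $s$, with $\varphi_0=\mathrm{id}$. Any other trivialization over the disc gives the same identification of homology. Finally, let
$$\Lambda_j=D_j\cap L$$
be the link of $D_j$, oriented as the boundary of $D_j\cap M_0$.

## 3. The period formula

Write $\bar g$ for the average of a function $g$ over $T$.

**Lemma 1.** *Let $g$ be a smooth function on $L_s$ with $\bar g=H'(w)$, where $H$ is holomorphic near the disc $|w|\le\varepsilon$. Then*
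$$\int_{\varphi_s(\Lambda_j)}g\,\theta=\pm4\pi^2\Big(H\big(t_{i(j)}(s)\big)-H\big(t_{i(j-1)}(s)\big)\Big),\tag{1}$$
*with a sign independent of $j$.*

*Proof.* **The cycle.** The divisor $D_j$ is the toric surface with compact torus $T$ whose cone is spanned by $-d_{j-1}$ and $d_j$. On its positive real part, in the coordinates $-\log$, the ball cuts out a convex region with this recession cone. The boundary of the region closes up to a smooth arc $\gamma_0:[0,1]\to\Lambda_j$ running from $C_{j-1}$ to $C_j$.

Put $\gamma=\varphi_s\circ\gamma_0$. The map
$$T\times[0,1]\to\varphi_s(\Lambda_j),\qquad(\tau,r)\mapsto\tau\cdot\gamma(r)$$
is a diffeomorphism except at the two ends, where $T$ collapses to a circle. The region lies on the left of $\gamma_0$ for every $j$, so the degree $\pm1$ of this map does not depend on $j$. Integrating first over $T$ gives
$$\int_{\varphi_s(\Lambda_j)}g\,\theta=\pm4\pi^2\int_\gamma\bar g\,dw=\pm4\pi^2\Big(H\big(w(\gamma(1))\big)-H\big(w(\gamma(0))\big)\Big).$$

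**The endpoints.** Let $i=i(j)$, and write $v_j=u_0+\dots+u_m$ with $u_k$ a vertex of $Q_k$. The vectors
$$(u_0,f_0),\ \dots,\ (u_m,f_m),\ (u_i+d_j,f_i)$$
span a face of the cone of $Z$, namely the one determined by the inner normal of edge $j$. This face contains the image of the cone over that edge. Since $d_j$ is primitive, the listed vectors and a suitable $(d',0)$ form a lattice basis.

Thus $C_j\smallsetminus0$ lies in a chart $\mathbb C^{m+2}\times\mathbb C^*$ of $Z$. In this chart $z_i=ab$, where $a$ and $b$ are the coordinates dual to $(u_i+d_j,f_i)$ and $(u_i,f_i)$. The circle in $T$ generated by $d_j$ acts by $(a,b)\mapsto(\lambda a,\lambda^{-1}b)$.

This circle fixes $\gamma_0(1)\in C_j$. By equivariance it fixes $\gamma(1)$, which lies in the chart because $s$ is small. Hence $z_i=0$ at $\gamma(1)$, that is, $w(\gamma(1))=t_{i(j)}(s)$. In the same way $w(\gamma(0))=t_{i(j-1)}(s)$. ∎

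Averaging deletes the non-invariant monomials. An invariant monomial on $Z$ involves neither $x$ nor $y$, so it is a monomial in the functions $z_i=w-t_i$. Lemma 1 therefore applies to every polynomial $g$, with $H$ a polynomial. The same reasoning works for power series and gives the key statement.

**Proposition 2.** *Let $\Omega$ be any generator of the relative dualizing sheaf near the vertex. For small $s$,*
$$\int_{\varphi_s(\Lambda_j)}\Omega_s=0\quad\Longleftrightarrow\quad t_{i(j-1)}(s)=t_{i(j)}(s).$$
*In particular, if $M_s$ is smooth and $Y$ is singular, then $[\Omega_s]\neq0$ in $H^3(L_s;\mathbb C)$.*

*Proof.* Write $\Omega=g\theta$, where $g$ is a convergent power series on $\mathbb C^N\times\mathbb D$ with $g(0)\neq0$. Its invariant terms form a power series in $z_0,\dots,z_m,s$.

This series converges. Grade by an interior lattice point of the cone of $Z$, so that all $N$ coordinates have weights between $1$ and some $A$. An invariant monomial of degree $k$ in the coordinates then has degree at least $k/A$ in the $z_i$. If $g$ converges absolutely on the closed polydisc of radius $r<1$, the new series converges for $|z_i|\le r^A$ and $|s|\le r$.

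Hence $\bar g=h(w,s)$ with $h$ holomorphic and $h(0,0)=g(0)$. Take $\varepsilon$ and $s$ small enough that $|h-g(0)|<|g(0)|/2$ for $|w|\le\varepsilon$. A primitive $H$ of $h(\cdot,s)$ is injective on this disc, because its difference quotients are averages of $h$ over segments. The equivalence now follows from (1).

If all the periods vanish, then all the $t_i(s)$ equal $t_0=0$. So $Y_s=Y$, and $M_s$ is singular. ∎

## 4. Proof of Theorems A′ and A

We need two standard facts.

**(i)** *For a deformation $\rho:\mathcal X\to\mathbb D$ of a Calabi–Yau threefold, the line bundle $\omega=\omega_{\mathcal X/\mathbb D}$ has a generator $\Omega$ after shrinking $\mathbb D$.*

Indeed, multiplication by $s$ gives the exact sequence
$$(\rho_*\omega)_0\to H^0(\omega_X)\to(R^1\rho_*\omega)_0\xrightarrow{\,s\,}(R^1\rho_*\omega)_0\to H^1(\omega_X)=0 .$$
By coherence and Nakayama's lemma, $(R^1\rho_*\omega)_0=0$. So a generator of $\omega_X$ extends.

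**(ii)** *For a compact oriented 6-manifold $V$, Poincaré duality $H^3(\partial V)\cong H_2(\partial V)$ carries the image of $H^3(V)$ onto the kernel of $H_2(\partial V)\to H_2(V)$.* This is Lefschetz duality.

**Proof of Theorem A′.** Fix a small $s\neq0$. By Ehresmann's theorem, $X_s=W\cup\bigsqcup_pM_p$, where $W\subset X_{\rm reg}$ is the complement of the open cone neighbourhoods of the singular points. Let $\kappa_p\in H_2(L_p;\mathbb C)$ be the Poincaré dual of $[\Omega_s|_{L_p}]$.

The closed form $\Omega_s$ is defined on each $M_p$ and on $W$. By (ii), $\kappa_p\in R_p\otimes\mathbb C$ and $\sum_p\kappa_p=0$ in $H_2(W;\mathbb C)$. By Proposition 2, every $\kappa_p$ is nonzero.

Thus the rational vector space $\ker\big(\bigoplus_pR_p\to H_2(W;\mathbb Q)\big)$ projects nontrivially to every $R_p$. A general element of it is the required class. ∎

**Proof of Theorem A.** Since $X_{\rm reg}\subset\widehat X$, Theorem A′ supplies $\kappa$. It remains to identify $R_p$, and formula (1) does this too.

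The part of $Y_s$ in the open $2\varepsilon$-ball is a Stein manifold that deformation retracts onto $M_s$. So every class in $H^3(M_s;\mathbb C)$ is represented by a holomorphic form $g\theta$ on it. By Cartan's Theorem B, $g$ extends to the ball, and is therefore a uniform limit of polynomials on $L_s$.

In both cases of the theorem $m=1$, so $i(j)\in\{0,1\}$. For polynomial $g$, formula (1) says that the vector of periods of $g\theta$ is a multiple of
$$\delta=\big(i(j)-i(j-1)\big)_j .$$
By continuity this holds for every $g$. By (ii), the vector $(\alpha\cdot\Lambda_j)_j$ is a multiple of $\delta$ for every $\alpha\in R_p$.

Let $B_j\subset S$ be the toric boundary curves. Then $\Lambda_j=\pi^{-1}(B_j)$, so $\alpha\cdot\Lambda_j=\pi_*\alpha\cdot B_j$. These numbers determine $\alpha$, because the $B_j$ span $H_2(S)$.

*Degree 7.* Take the pentagon
$$(v_1,\dots,v_5)=\big((-1,-1),(0,-1),(1,1),(0,1),(-1,0)\big).\tag{2}$$
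Its boundary curves are $e_1,\ \ell-e_1,\ \ell-e_2,\ e_2,\ \ell-e_1-e_2$. In its only nontrivial decomposition, edges $1,3$ form a segment and edges $2,4,5$ form a triangle. So $\pm\delta=(1,-1,1,-1,0)$, the intersection vector of $e_2-e_1$.

*Degree 6.* The boundary curves alternate between the classes $e_i$ and $\ell-e_i-e_k$. On the one-dimensional component, alternate edges form the two triangular summands. So $\pm\delta=(1,-1,1,-1,1,-1)$, the intersection vector of $\ell-e_1-e_2-e_3$.

In each case $R_p$ lies in the stated line. It is nonzero by Theorem A′, so it equals that line. ∎

## 5. Proof of Theorem B

A single divisor is enough.

**Proposition 3.** *Let $X$ be a Calabi–Yau threefold with a point $p$ such that $(X,p)\cong(Y,0)$. Let $D\subset X$ be a compact surface whose germ at $p$ is $D_j$, and suppose that $X$ and $D$ are smooth along $D\smallsetminus\{p\}$. Then for every deformation of $X$, any classifying arc at $p$ satisfies $t_{i(j-1)}\equiv t_{i(j)}$.*

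*Proof.* Remove the open cone neighbourhood of $p$ from $D$. What remains is a compact oriented 4-manifold in $X_{\rm reg}$ with boundary $-\Lambda_j$. The family is differentiably trivial near it, so $\varphi_s(\Lambda_j)$ bounds in the smooth part of $X_s$. By Stokes' theorem the form $\Omega_s$ from (i) has zero period on this cycle. Apply Proposition 2. ∎

**The example.** Let $\Delta$ be the 22-vertex reflexive polytope of [W1], whose vertices are listed below. Its polar $\Delta^\vee$ has vertices $q_1,\dots,q_{26}$, where $q_{k+6}=q_k+(0,1,0,0)$ for $1\le k\le6$, and

| | | | |
|---|---|---|---|
| $q_1=(-1,-1,-1,-1)$ | $q_2=(-1,-1,-1,0)$ | $q_3=(-1,-1,0,-1)$ | $q_4=(-1,-1,0,1)$ |
| $q_5=(-1,-1,1,0)$ | $q_6=(-1,-1,1,1)$ | $q_{13}=(0,-1,-1,-1)$ | $q_{14}=(0,-1,-1,0)$ |
| $q_{15}=(0,-1,0,1)$ | $q_{16}=(0,-1,0,0)$ | $q_{17}=(0,1,-1,-1)$ | $q_{18}=(0,1,-1,0)$ |
| $q_{19}=(0,1,0,-1)$ | $q_{20}=(0,1,0,0)$ | $q_{21}=(1,1,-1,-1)$ | $q_{22}=(1,0,-1,0)$ |
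| $q_{23}=(0,0,0,-1)$ | $q_{24}=(0,0,0,1)$ | $q_{25}=(0,0,1,0)$ | $q_{26}=(0,0,1,1)$ |

Let $P$ be the toric fourfold of the face fan of $\Delta^\vee$. The threefold $X^\circ\subset P$ is any anticanonical hypersurface that is regular in Batyrev's sense [B, Definition 3.1.1]. This means that it is transverse to the torus orbits and misses the fixed points. It is Calabi–Yau by adjunction and the vanishing $H^1(\mathcal O_P)=H^2(\omega_P)=0$.

**The faces through $q=q_{21}$.** The facets through $q$ correspond to the vertices $\nu$ of $\Delta$ with $\langle\nu,q\rangle=-1$. There are eight:

| $\nu$ | indices $k\ne21$ with $\langle\nu,q_k\rangle=-1$ |
|---|---|
| $(0,0,1,0)$ | 1, 2, 7, 8, 13, 14, 17, 18, 22 |
| $(0,0,0,1)$ | 1, 3, 7, 9, 13, 17, 19, 23 |
| $(0,-1,0,0)$ | 17, 18, 19, 20 |
| $(-1,0,-1,1)$ | 19, 23, 25 |
| $(-1,-1,0,-1)$ | 18, 20, 22, 24, 26 |
| $(-2,1,-1,1)$ | 13, 16, 22, 23, 25 |
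| $(-1,-1,-1,0)$ | 19, 20, 25, 26 |
| $(-2,0,-1,0)$ | 22, 25, 26 |

The other fourteen vertices of $\Delta$ pair with $q$ to $0$ or $1$. They are $(1,0,0,0)$, $(0,1,0,0)$, $\pm(1,-1,0,0)$, $\pm(0,0,1,-1)$, $(0,0,0,-1)$, $(0,0,-1,0)$, $(-1,1,-1,1)$, $(0,-1,0,-1)$, $(0,-1,-1,0)$, $(-1,1,-1,0)$, $(-1,0,0,-1)$ and $(-2,1,-1,0)$.

A 2-face through $q$ is the intersection of two facets, so it comes from two rows with at least two common indices. The first two rows give the face
$$F=\operatorname{conv}(q_1,q_{13},q_{21},q_{17},q_7).$$
This is the pentagon (2) placed in $\mathbb R^2\times\{(-1,-1)\}$, with $q=v_3$. The other such pairs of rows give the triangles $\operatorname{conv}(q,q_k,q_l)$, where $(k,l)$ is one of
$$\begin{gathered}(13,22),\ (13,23),\ (17,18),\ (17,19),\ (18,20),\ (18,22),\ (19,20),\\ (19,23),\ (19,25),\ (20,26),\ (22,25),\ (22,26),\ (23,25),\ (25,26).\end{gathered}$$

These triangles span smooth cones. To check this, replace $q_{22}$ by $q_{22}-q=(0,-1,0,1)$. Both vectors of each pair then have first coordinate $0$, while $q$ has first coordinate $1$, and each pair has a $2\times2$ minor equal to $\pm1$. Every edge through $q$ lies in more than one 2-face, hence in one of these triangles.

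**Proof of Theorem B.** Let $D$ be the intersection of $X^\circ$ with the toric divisor of $q$. By the list of faces and transversality, $X^\circ$ and $D$ are smooth at every point of $D$ outside the orbit of $F$.

The edge dual to $F$ joins $(0,0,1,0)$ to $(0,0,0,1)$ and has lattice length one. So the equation of $X^\circ$ has exactly one zero $p$ on that orbit, and the zero is simple. The toric chart of $F$ is $Y\times\mathbb C^*$, where $Y$ is the degree-7 cone. By the implicit function theorem, projection to $Y$ identifies $(X^\circ,D,p)$ with $(Y,D_3,0)$.

Edges 2 and 3 of the pentagon belong to different summands, so Proposition 3 gives $t_1\equiv0$. Thus every deformation of $X^\circ$ is trivial at $p$, and none is a smoothing.

Now choose a classifying map from the miniversal base $\operatorname{Def}(X^\circ)$ to that of $(Y,0)$. We have shown that it is constant on every holomorphic arc through the origin. By curve selection it is constant on $\operatorname{Def}(X^\circ)_{\rm red}$. Hence every nearby fibre has a singular point isomorphic to $(Y,0)$.

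A formal arc also factors through $\operatorname{Def}(X^\circ)_{\rm red}$, because $\mathbb C[[s]]$ is reduced. It therefore induces the trivial formal deformation at $p$, whose generic fibre is singular. ∎

**Remark.** Suppose a reflexive 4-polytope with primitive edges has exactly one 2-face $F$ spanning a singular cone, and the edge dual to $F$ has length one. A regular anticanonical hypersurface then has a single singular point. As above, Proposition 3 applies to the divisor of every vertex of $F$. So all the $t_i$ vanish, and the hypersurface has no smoothing. This includes the case where $F$ has at least two interior lattice points, which is listed as open in [W3, §1].
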